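\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\agot}{\mathfrak{a}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\hgot}{\mathfrak{h}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\qgot}{\mathfrak{q}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\indice}{\mathrm{Index}}
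\newcommand{\clif}{\mathbf{c}}
\newcommand{\qfor}{\mathcal{Q}^{-\infty}}
\newcommand{\what}{\widehat}
\newcommand{\Mt}{\widetilde{M}}

\title{Formal geometric quantization without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a compact Lie group, $H$ a closed subgroup, and $M$ a
pre-quantized Hamiltonian $K$-manifold. Paradan proved that formal
geometric quantization commutes with restriction from $K$ to $H$ when both
groups are connected and the moment map of $H$ is proper. We show that the
underlying branching formula
$$
\Qcal(M_\nu)=\sum_{\pi\in\what K}\,[\pi|_H:\nu]\ \Qcal(M_\pi)
$$
holds as soon as the single reduced space $M_\nu$ is compact, that is,
whenever its left hand side is defined. Neither moment map has to be proper,
and the groups may be disconnected. We also prove a version for arbitrary
twisted Dirac operators.
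\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction and statement of the results}

Let $K$ be a compact Lie group with identity component $K_0$, and let
$(M,\Omega,\Phi)$ be a Hamiltonian $K$-manifold carrying a Kostant-Souriau
line bundle $L$. The highest weights of an irreducible representation
$\pi\in\what K$, restricted to $K_0$, lie on one coadjoint orbit $\Ocal_\pi$
of $K$. If the reduced space $M_\pi:=\Phi^{-1}(\Ocal_\pi)/K$ is compact, it
has a Riemann-Roch number $\Qcal(M_\pi)\in\Z$, even when it is singular (see
\cite{MS,P-RR,PV} and Section \ref{sec:reduced}). For a proper moment map
all these numbers exist, and
$$
\qfor_K(M)=\sum_{\pi\in\what K}\Qcal(M_\pi)\,\pi
$$
is the formal geometric quantization of Weitsman \cite{Weitsman} and Paradan
\cite{P-I}.

A closed subgroup $H\subset K$ acts with moment map $\Phi_H=\p\circ\Phi$,
where $\p:\kgot^*\to\hgot^*$ is the projection. For $\nu\in\what H$ we write
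$M_\nu=\Phi_H^{-1}(\Ocal_\nu)/H$, and $N^\pi_\nu$ for the multiplicity of
$\nu$ in $\pi|_H$. The main result of \cite{P-I} is the following.

\begin{theo}[Paradan]\label{theo:paradan}
Assume that $K$ and $H$ are connected and that $\Phi_H$ is proper. Then
$\qfor_K(M)$ is $H$-admissible and restricts to $\qfor_H(M)$. Thus, for
every $\nu\in\what H$,
\begin{equation}\label{eq:branching}
\Qcal(M_\nu)=\sum_{\pi\in\what K,\ N^\pi_\nu\neq0}N^\pi_\nu\ \Qcal(M_\pi).
\end{equation}
\end{theo}

Ma-Zhang \cite{MZ} and Paradan \cite{P-II} later identified $\qfor_K(M)$
with the index of a deformed Dirac operator, and Hochs-Song \cite{HS} did
the same for spin$^c$ manifolds. Theorem \ref{theo:paradan} was extended to
spin$^c$ manifolds in \cite{P-III}, and reproved by semi-classical methods
in \cite{PV-semi}. Loizides, Paradan and Vergne \cite{LPV} sketch a further
extension to twisted Dirac operators. In all these versions the groups are
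connected and the moment maps are proper.

The left hand side of (\ref{eq:branching}) makes sense as soon as $M_\nu$ is
compact. We prove that nothing more is needed.

\begin{theo}\label{theo:main}
Let $K$ be any compact Lie group, $H$ any closed subgroup, and $M$ any
pre-quantized Hamiltonian $K$-manifold. Let $\nu\in\what H$ be such that
$M_\nu$ is compact. Then the spaces $M_\pi$ with $N^\pi_\nu\neq0$ are
compact, all but finitely many of them are empty, and (\ref{eq:branching})
holds.
\end{theo}

In the product formula of \cite{Weitsman,P-I} one factor is compact and the
other is proper. Both conditions can now be dropped. Let
$C^\pi_{\pi_1,\pi_2}$ be the multiplicity of $\pi$ in $\pi_1\otimes\pi_2$.

\begin{coro}\label{coro:product}
Let $M,M'$ be pre-quantized Hamiltonian $K$-manifolds. If $(M\times M')_\pi$
is compact, then
$$
\Qcal\big((M\times M')_\pi\big)=
\sum C^\pi_{\pi_1,\pi_2}\ \Qcal(M_{\pi_1})\,\Qcal(M'_{\pi_2}).
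$$
The sum runs over the finitely many pairs with $C^\pi_{\pi_1,\pi_2}\neq0$
for which $M_{\pi_1}$ and $M'_{\pi_2}$ are both non-empty. For such pairs
both spaces are compact.
\end{coro}

In the same way, for a pre-quantized Hamiltonian $K\times K$-manifold whose
diagonal reduction is compact, Theorem \ref{theo:main} gives
$\Qcal(M/\!\!/K)=\sum_\pi\Qcal(M_{\pi\boxtimes\pi^*})$. Meinrenken and
Woodward \cite{MW} proved a factorization formula of this type for proper
Hamiltonian loop group spaces.

\medskip

Theorem \ref{theo:main} is a special case of a statement which involves no
symplectic form. We give it here and refer to Section \ref{sec:local} for
the definitions. Let $M$ be a \emph{Dirac $K$-manifold}: it carries a graded
Clifford module $E$ and an odd endomorphism $f$, possibly zero, which is
invertible outside a closed set $S$. Let $\Phi$ be an abstract moment map. A
\emph{defect} is an invariant function $r\geq0$ on $M$ which bounds how far
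the weights of the stabilizers on $E$ fall below their Hamiltonian values. A
defect always exists. One can take $r=0$ in the Hamiltonian case, and
$r=\|\rho\|$ in the spin$^c$ case, where $\rho$ is the half sum of the
positive roots. An integer $\Qcal_H(M,\nu)$, which generalizes
$\Qcal(M_\nu)$, is defined when the set
\begin{equation}\label{eq:thick}
S_\nu:=\big\{m\in S\ \big|\
\mathrm{dist}(\Phi_H(m),\Ocal_\nu)\leq r(m)\big\}
\end{equation}
is compact. Taking $H=K$ defines $S_\pi$ and $\Qcal_K(M,\pi)$.

\begin{theo}\label{theo:general}
Let $M$ be a Dirac $K$-manifold with abstract moment map $\Phi$ and defect
$r$. Let $H\subset K$ be a closed subgroup, and let $\nu\in\what H$ be such
that $S_\nu$ is compact. Then the sets $S_\pi$ with $N^\pi_\nu\neq0$ are
compact, all but finitely many of them are empty, and
\begin{equation}\label{eq:general}
\Qcal_H(M,\nu)=
\sum_{\pi\in\what K,\ N^\pi_\nu\neq0}N^\pi_\nu\ \Qcal_K(M,\pi).
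\end{equation}
\end{theo}

When $S$ is compact there is no hypothesis on $\Phi$ at all. So the formula
persists for non-compact reduced spaces, with compactly supported
coefficients.

\begin{coro}\label{coro:proper}
Suppose that $\|\Phi_H\|-r$ has compact sublevel sets in $S$. Then
$\qfor_K(M):=\sum_\pi\Qcal_K(M,\pi)\,\pi$ is $H$-admissible, and
$\qfor_K(M)|_H=\qfor_H(M)$.
\end{coro}

By Proposition \ref{prop:proper}, this contains the theorem of \cite{P-III}
and extends it to disconnected groups. The growth condition of \cite{LPV} is
imposed only on a critical set, and we do not claim that ours covers it. In
the spin$^c$ case one may hope to replace $S_\nu$ by a finite union of
fibers; we do not prove this.

\medskip

The compactifications of \cite{P-I,P-III} require the preimage of a large
polytope to be compact, so they are not available here. We multiply $M$ by
the flag manifold instead, and concentrate the Euler class of the latter on
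the flags fixed by $\Phi$. The localized index then acquires an extra
symmetry under the maximal torus $T$. We compute each of its $T$-weight
spaces by a deformation, which is controlled by the inequality of
Proposition \ref{prop:estimate}.

Several ingredients are borrowed. The localized indices and their vanishing
property are due to Paradan \cite{P-RR} and Paradan-Vergne \cite{PV}; the
latter allow disconnected groups. Homotopies controlled by a positivity
estimate appear in \cite{MZ,P-II}. The use of the Euler class follows the
idea of Martin's abelianization \cite{Martin}, and the Bott symbol of
$\kgot/\tgot$ is used in \cite{P-RR,LPV}. The extra symmetry is a smooth
form of the Thimm torus action \cite{GS}.

\section{Quantization of a compact fiber}\label{sec:local}

In this section $G$ is a compact Lie group. An invariant scalar product
identifies $\ggot^*$ with $\ggot$. Subgroups get the induced product, so
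$\p$ is an orthogonal projection. We write
$X\cdot x=\frac{d}{dt}|_0\,e^{tX}x$, and $t^+=\max(t,0)$. The \emph{weights}
of $X$ on a Hermitian space are the eigenvalues of $-iX$. If $X$ acts on a
Euclidean space $V$, we denote by $|X|_V$ the sum of its positive weights on
$V\otimes\C$. The multiplicity of the trivial representation is denoted
$[\,\cdot\,]^G$.

\subsection{Localized indices}

We use the following properties of the index of transversally elliptic
symbols \cite{Atiyah,P-RR,PV}. For all our symbols, the characteristic
vectors orthogonal to the orbits lie in the zero section.

\begin{itemize}
\item[\textbf{[I1]}] The index is invariant under homotopy and excision.

\item[\textbf{[I2]}] If a $G$-equivariant symbol is transversally elliptic
for a closed subgroup $G'$, its $G$-index is $G'$-admissible and restricts
to its $G'$-index.

\item[\textbf{[I3]}] If a closed normal subgroup acts freely, the part of
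the index which it fixes is the index of the induced symbol on the quotient.
On a manifold $G\times_{G'}\Ycal$ one has
$[\indice_G(\sigma)]^G=[\indice_{G'}(\sigma|_\Ycal)]^{G'}$.

\item[\textbf{[I4]}] Let $\sigma_1$ be transversally elliptic on a
$G_1$-manifold. Let $\sigma_2$ be an equivariant symbol on a
$G_1\times G_2$-manifold which is $G_2$-transversally elliptic. The
$G_1\times G_2$-index of their product is the product of their indices.

\item[\textbf{[I5]}] On $\C^k$, with the Clifford module
$\wedge\overline{\C^k}$, the symbol $(n,a)\mapsto\clif(a+in)$ is
transversally elliptic for the scalar action of $\U(1)$. Its index under
$\U(k)\times\U(1)$ is $\sum_{j\geq0}\Sym^j(\C^k)$.
\end{itemize}

\begin{defi}
A Dirac $G$-manifold is a Riemannian $G$-manifold $\Xcal$ with the following
equivariant data: a graded Hermitian bundle $E$, an odd skew-adjoint
Clifford action $\clif$ of $\T\Xcal$ on $E$, and an odd skew-adjoint
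endomorphism $f$ which anticommutes with $\clif$. Its support $S$ is the set
where $f$ is not invertible.
\end{defi}

If $f$ is not mentioned, it is zero. Products are formed with the graded
tensor product. For a smooth equivariant map $v:\Xcal\to\ggot$, put
$$
Z(v)=\{x\in S\mid v(x)\cdot x=0\},\qquad
\sigma_v(x,a)=\clif\big(a+v(x)\cdot x\big)+f(x):E_x^+\to E_x^-.
$$
If $a\in\T_x\Xcal$ is orthogonal to the orbit, $\sigma_v(x,a)$ is invertible
unless $a=0$ and $x\in Z(v)$. A \emph{piece} of $Z(v)$ is a compact
invariant subset $Z$ which is open in $Z(v)$. We denote by $\Qcal_G(Z,v)$
the index of $\sigma_v$ on an invariant open set $\Ucal$ such that
$\Ucal\cap Z(v)=Z$.

This index is additive in $Z$. It does not change when the metric, $\clif$,
$f$ and $v$ are deformed, provided $\Ucal\cap Z(v)$ stays in a compact
subset of $\Ucal$. In particular the metric can be changed freely, the
Clifford action being transported by the positive isometry between the two
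metrics.

\begin{lem}\label{lem:factor}
Let $F$ be a compact Dirac $G$-manifold with $f=0$ and with index
$\Qcal_G(F)\in R(G)$. Pull $v$ back to $\Xcal\times F$. Then the index of
$\sigma_v$ on $\Ucal\times F$ is $\Qcal_G(Z,v)\cdot\Qcal_G(F)$.
\end{lem}

\textsc{Proof}. Replace the vector field $(v\cdot x,v\cdot y)$ by
$(v\cdot x,t\,v\cdot y)$, with $t\in[0,1]$. If this vector is orthogonal to
the orbit, then $\|v\cdot x\|^2+t\|v\cdot y\|^2=0$. So we have a homotopy of
transversally elliptic symbols, and \textbf{[I4]} applies at $t=0$. $\Box$

\subsection{The invariant part}

For $X\in\ggot_x$ we put
$$
\ell(x,X)=(\text{smallest weight of $X$ on $E_x$})+|X|_{\T_x\Xcal},\qquad
d(x,X)=\ell(x,X)-|X|_\ggot.
$$
These functions are continuous on $\{(x,X)\mid X\cdot x=0\}$. Indeed the
actions of $X$ on $E_x$ and $\T_x\Xcal$ are values of the tensors
$\mathcal L(X)-\nabla_{X_\Xcal}$ attached to invariant connections. For
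fixed $X$, they are locally constant on the fixed manifold $\Xcal^X$.

We call $v$ \emph{tame} if it takes finitely many values modulo $G$ on each
compact subset of $Z(v)$. In this case, near $x_0\in Z(v)$, every point of
$Z(v)$ is moved into $v^{-1}(v(x_0))$ by an element of $G$ close to $1$.
Hence $\|v\|$ and $d(x,v(x))$ are locally constant on $Z(v)$, and
$$
B(v):=\{x\in Z(v)\mid d(x,v(x))\leq0\}
$$
is open and closed in $Z(v)$.

An \emph{abstract moment map} \cite{Karshon} is a smooth equivariant map
$\Phi:\Xcal\to\ggot$ such that $\langle\Phi,X\rangle$ is locally constant on
$\Xcal^X$ for every $X\in\ggot$.

\begin{lem}\label{lem:tame}
Suppose that for every abelian subalgebra $\agot\subset\ggot$ and every
connected component $\Sigma$ of $\Xcal^\agot$, the map $v$ is constant on
$\Sigma\cap v^{-1}(\agot)$. Then $v$ is tame. In particular, abstract moment
maps are tame.
\end{lem}

\textsc{Proof}. Fix a maximal torus. Each point of $Z(v)$ is conjugate to a
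point $x$ such that $v(x)$ lies in the infinitesimal stabilizer $\agot$ of
$x$ in this torus. An invariant compact set involves only finitely many
pairs $(\agot,\Sigma)$, whence the first assertion. For an abstract moment
map, the difference of two values on $\Sigma\cap v^{-1}(\agot)$ belongs to
$\agot$ and is orthogonal to $\agot$. $\Box$

\medskip

When $f=0$ and $v$ is a moment map, the next proposition follows from the
localization formula of \cite{P-RR,PV}. We go through their argument in our
setting.

\begin{prop}\label{prop:vanishing}
Let $v$ be tame, and let $Z$ be a piece of $Z(v)$ disjoint from $B(v)$. Then
$[\Qcal_G(Z,v)]^G=0$.
\end{prop}

\textsc{Proof}. By additivity and excision we may assume that $Z=Z(v)$ and
$v(Z)=G\beta$. Let $\Ycal$ be the preimage under $v$ of a small ball around
$\beta$ in $\ggot_\beta$. Then $G\times_{G_\beta}\Ycal$ is a neighborhood of
$Z$. Choose a metric for which $\ggot_\beta^\perp\cdot y$ is orthogonal to
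$\Ycal$ at each $y\in\Ycal$. By \textbf{[I3]}, we have to show that the
index of $\sigma_v$ on the Dirac $G_\beta$-manifold $(\Ycal,E|_\Ycal,f)$ has
no invariant part.

Let $\Ycal_0$ be a small invariant neighborhood of $Z\cap\Ycal$ in
$\Ycal^\beta$, and let $\Ncal$ be its normal bundle in $\Ycal$. Give $\Ncal$
the complex structure $J$ for which the weights of $\beta$ are positive.
Near $Z\cap\Ycal$ we identify $\Ycal$ with $\Ncal$, and we use the metric
defined by an invariant unitary connection. Let $\kappa$ be the vector field
whose value at $y=(x,n)$ is the sum of $Jn$ and of the horizontal lift of
$v(x)\cdot x$.

The vector $\beta\cdot y=\beta n$ is vertical. The vertical part of
$X\cdot y$ is bilinear in $(X,n)$, and $v(y)$ is close to $\beta$. So for
$n\neq0$, both $v(y)\cdot y$ and $\kappa(y)$ have positive scalar product
with $\beta\cdot y$. They agree for $n=0$. The linear homotopy between them
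therefore does not change the characteristic vectors orthogonal to the
orbits. Once $\kappa$ is in place, these vectors lie over $n=0$ whatever
$\clif$ and $f$ are. So we may also replace $E$, $\clif$ and $f$ by their
pull-backs from $\Ycal_0$.

Write $E|_{\Ycal_0}=\wedge\overline\Ncal\otimes E_0$. Then $E_0$ makes
$\Ycal_0$ a Dirac $G_\beta$-manifold; let $\sigma_0$ be its symbol, pushed
by $v$. Our symbol is the product of $\sigma_0$ with the symbol of
\textbf{[I5]} along the fibers. Lift it to the product of $\C^k$ with the
unitary frame bundle of $\Ncal$. Apply \textbf{[I4]} with
$G_1=G_\beta\times\U(k)$ and $G_2=\U(1)$, and then \textbf{[I3]} and
\textbf{[I2]}. The index is found to be
$$
\sum_{j\geq0}\indice_{G_\beta}(\sigma_0\otimes\Sym^j\Ncal).
$$
Since $|\beta|_{\T_x\Xcal}=|\beta|_{\T_x\Ycal}+|\beta|_\ggot$, the smallest
weight of $\beta$ on $E_0$ is $d(x,\beta)>0$. So $\beta$ acts trivially on
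$\Ycal_0$, and with positive weights on $E_0\otimes\Sym^j\Ncal$. These
bundles have no non-zero invariant section. $\Box$

\begin{defi}
If $v$ is tame and $B(v)$ is compact, we put $I_G(v)=[\Qcal_G(B(v),v)]^G$.
\end{defi}

By Proposition \ref{prop:vanishing}, any piece containing $B(v)$ gives the
same integer.

\begin{prop}\label{prop:homotopy}
Let $v_t$, $t\in[0,1]$, be a continuous family of tame maps. If the sets
$B(v_t)$ lie in a fixed compact set, then $I_G(v_t)$ does not depend on $t$.
\end{prop}

\textsc{Proof}. Fix $t_0$. Choose a relatively compact invariant open
neighborhood $\Ucal$ of $B(v_{t_0})$ whose closure meets $Z(v_{t_0})$ only
in $B(v_{t_0})$. Let $t$ be close to $t_0$. Then $Z(v_t)$ misses
$\partial\Ucal$. Moreover $B(v_t)\subset\Ucal$, by compactness and by the
continuity of $d$. So $I_G(v_t)$ is the invariant part of the index of
$\sigma_{v_t}$ on $\Ucal$, which is locally constant in $t$. $\Box$

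\subsection{Reduced spaces}\label{sec:reduced}

For commuting elements $\xi,X\in\ggot$ we put
$$
\tau_G(\xi,X)=\sum_{\alpha(\xi)>0}\alpha(X)^+,
$$
where $\alpha$ runs over the roots of a Cartan subalgebra containing both.
This is the sum of the positive weights of $X$ on $\T_\xi(G\xi)$, for the
complex structure compatible with the symplectic form of the orbit.

\begin{lem}\label{lem:ham}
\textup{(a)} Let $(\Xcal,\Phi)$ be a Hamiltonian $G$-manifold with a
compatible invariant almost complex structure $J$. For $X\in\ggot_x$, the
sum of the positive weights of $X$ on $(\T_x\Xcal,J)$ is at least
$\tau_G(\Phi(x),X)$.

\textup{(b)} Let $H\subset K$, $\zeta\in\kgot$ and $y\in\hgot$. Let $Y$ be a
non-negative multiple of $\p(\zeta)+y$ which commutes with $\zeta$ and $y$.
Then $\tau_K(\zeta,Y)+\tau_H(y,Y)\geq|Y|_\hgot$.
\end{lem}

\textsc{Proof}. (a) Put $\xi=\Phi(x)$. The subspace
$\ggot_\xi^\perp\cdot x$ is symplectic, $X$-stable, and isomorphic to
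$\T_\xi(G\xi)$. The weights are the same for all compatible $X$-invariant
complex structures on $\T_x\Xcal$, since these form a connected set. Take
one which preserves this subspace.

(b) Apply (a) to the $H$-manifold $K\zeta\times Hy$ at the point
$(\zeta,y)$. $\Box$

\begin{defi}\label{def:defect}
Let $M$ be a Dirac $K$-manifold with an abstract moment map $\Phi$. A defect
is a continuous invariant function $r\geq0$ on $M$ such that
\begin{equation}\label{eq:defect}
\ell(m,X)\ \geq\ \langle\Phi(m),X\rangle+\tau_K(\Phi(m),X)-r(m)\|X\|
\qquad(m\in S,\ X\in\kgot_m).
\end{equation}
\end{defi}

A defect exists because, locally on $M$, the other three terms are bounded
by a multiple of $\|X\|$.

\medskip

\textsc{Example 1}. Let $M$ be pre-quantized, and take
$E=\wedge(\T M,J)\otimes L$. Then $\ell(m,X)$ is $\langle\Phi(m),X\rangle$
plus the sum of the positive weights on $(\T_mM,J)$. By Lemma \ref{lem:ham},
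$r=0$ is a defect. This remains true if $E$ is twisted by a graded bundle on
which the algebras $\kgot_m$ act trivially, whatever $f$ is.

\textsc{Example 2}. Let $E$ be a spin$^c$ bundle, and let $2\Phi$ be the
moment map of a connection on its determinant line bundle. Then
$\ell(m,X)=\langle\Phi(m),X\rangle+\frac12|X|_{\T_mM}$. Since
$\kgot\cdot m$ maps onto $\kgot/\kgot_{\Phi(m)}$, we have
$$
\tfrac12|X|_{\T_mM}\geq\tfrac12\sum_{\alpha(\Phi(m))>0}|\alpha(X)|
=\tau_K(\Phi(m),X)-\langle\rho_m,X\rangle,
$$
where $\rho_m$ is the half sum of the roots which are positive on $\Phi(m)$.
As $\|\rho_m\|\leq\|\rho\|$, the constant $\|\rho\|$ is a defect.

\textsc{Example 3}. Let $\pi\in\what G$, and let $\mu$ be a highest weight
of $\pi|_{G_0}$. The $\mu$-weight space $\pi_\mu$ is a representation of
$G_\mu$ on which $\ggot_\mu$ acts by the weight $\mu$. We equip
$\Ocal_\pi=G\mu$ with its Dolbeault module twisted by
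$G\times_{G_\mu}\pi_\mu$. Then $\ell(y,Y)=\langle y,Y\rangle+\tau_G(y,Y)$.
The Borel-Weil theorem, applied to each connected component, gives
$\Qcal_G(\Ocal_\pi)=\pi$. Note that $\Ocal_{\pi^*}=-\Ocal_\pi$.

\medskip

From now on $(M,\Phi,r)$ is as in Definition \ref{def:defect}, $H\subset K$
is a closed subgroup, and $\nu\in\what H$. On the Dirac $H$-manifold
$M\times\Ocal_{\nu^*}$ we consider the abstract moment map
$v_\nu(m,y)=\Phi_H(m)+y$. On $Z(v_\nu)$, inequality (\ref{eq:defect}) and
Lemma \ref{lem:ham}(b) give $d\geq\|v_\nu\|^2-r\|v_\nu\|$. Therefore
\begin{equation}\label{eq:B}
B(v_\nu)\subset S_\nu\times\Ocal_{\nu^*}.
\end{equation}

\begin{defi}\label{def:Q}
If $S_\nu$ is compact, we put $\Qcal_H(M,\nu)=I_H(v_\nu)$. For a
pre-quantized Hamiltonian manifold this integer is denoted $\Qcal(M_\nu)$.
\end{defi}

In the Hamiltonian case $B(v_\nu)=v_\nu^{-1}(0)$, and Proposition
\ref{prop:homotopy} shows that the choice of scalar product plays no role.
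So $\Qcal(M_\nu)$ is the invariant part of the index localized on the zero
fiber. This is the definition used in \cite[\S2.3]{P-I}. At a regular value
it is the Riemann-Roch number of the orbifold $M_\nu$ \cite{P-RR,PV}.

\begin{lem}\label{lem:support}
If $N^\pi_\nu\neq0$, then $\p(\Ocal_\pi)$ meets $\Ocal_\nu$.
\end{lem}

\textsc{Proof}. Take $M=\Ocal_\pi$ and $r=0$. As $M$ is compact, $Z(v_\nu)$
is a piece, so $I_H(v_\nu)=[\pi\otimes\nu^*]^H=N^\pi_\nu$. Now use
(\ref{eq:B}). $\Box$

\medskip

In \cite{MZ,P-II,HS,P-III} the formal index is a sum of contributions of the
zeros of the Kirwan vector field. The two definitions agree:

\begin{prop}\label{prop:proper}
Suppose that $\|\Phi_H\|-r$ has compact sublevel sets in $S$, and let
$Z_R=Z(\Phi_H)\cap\{\|\Phi_H\|\leq R\}$. Then $\Qcal_H(M,\nu)$ is the
multiplicity of $\nu$ in $\Qcal_H(Z_R,\Phi_H)$ for all large $R$.
\end{prop}

\textsc{Proof}. Consider the abstract moment maps $v_t=\Phi_H(m)+ty$, for
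$t\in[0,1]$. By (\ref{eq:defect}) there is a constant $c$ such that
$d\geq\|v_t\|(\|v_t\|-r-c)$ on $Z(v_t)$. So $\|\Phi_H\|-r$ is uniformly
bounded above on the sets $B(v_t)$. Apply Proposition \ref{prop:homotopy},
and then Lemma \ref{lem:factor} at $t=0$. $\Box$

\section{The flag manifold and an auxiliary torus action}

In this section and the next one we assume that $S_\nu$ is compact.

\subsection{The manifold $\Mt$}

Let $T$ be a maximal torus of $K_0$, with weight lattice
$\Lambda\subset\tgot$ and Weyl group $W$. Fix a Weyl chamber, and let $C$ be
its stabilizer in $K$. Then $K=K_0C$ and $C\cap K_0=T$. So the finite group
$\Gamma=K/K_0=C/T$ acts on $T$ and on $\Lambda$. We let $K$ act on them
through $\Gamma$, and we form the semi-direct product $K\ltimes T$.

Let $\qgot=\tgot^\perp\subset\kgot$, with the complex structure whose weights
are the positive roots. It is a complex representation of $C$, and it
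defines a $K$-invariant complex structure on the flag manifold
$F=K/C=K_0/T$. We equip $F$ with the Clifford module
$K\times_C(\wedge\qgot\otimes\wedge\overline\qgot)$, where $\T F$ acts on
the first factor. This is the Dolbeault module twisted by all the
holomorphic forms, so its index is
$$
\chi:=H^*(F,\C)\in R(\Gamma).
$$
The group $C$ permutes the Schubert cells and fixes the cell of dimension
$0$. Hence $\chi$ is a permutation representation whose \emph{character
vanishes nowhere}.

Let $\pr:\kgot\to\tgot$ be the projection, and put $\xi=\pr\circ\Phi$. Let
$\what\clif$ be the Clifford action of $\qgot$ on $\wedge\overline\qgot$. We
denote by $M^\sharp$ the Dirac $C$-manifold
$$
M^\sharp=\big(M,\ E^\sharp=E\otimes\wedge\overline\qgot,\
f^\sharp=f+\what\clif(\Phi-\xi)\big).
$$
Its support is $S\cap\Phi^{-1}(\tgot)$. The group $K\ltimes T$ acts on
$K_0\times_TM$ by
$$
k\cdot[g,m]=[kgc^{-1},cm]\quad(c\in C\cap kK_0),\qquad
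t\cdot[g,m]=[g,tm],
$$
and the same formulas define its action on $K_0\times_TE^\sharp$. The
subspace $\qgot$ gives an invariant connection on the fibration
$K_0\times_TM\to F$. We use it to combine the Dolbeault module
$K\times_C\wedge\qgot$ of the base with the data $(E^\sharp,f^\sharp)$ of
the fibers. In this way
$$
\Mt=(K_0\times_TM)\times\Ocal_{\nu^*}
$$
becomes a Dirac $H\ltimes T$-manifold. Its points are written
$z=([g,m],y)$, and its support is given by the conditions $m\in S$ and
$\Phi(m)=\xi(m)$.

For $\theta\in\Lambda$, let $K_\theta$, $C_\theta$, $H_\theta$ be the
stabilizers of $\theta$ for the action through $\Gamma$. Thus $K_\theta$
contains $K_0$. Put $G_\theta=H_\theta\ltimes T$, and extend the character
$\C_{-\theta}$ of $T$ to $G_\theta$, trivially on $H_\theta$. We write
$d_\theta$, $B_\theta(v)$, $I_\theta(v)$ for the objects of Section
\ref{sec:local} attached to the Dirac $G_\theta$-manifold $\Mt$ twisted by
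$\C_{-\theta}$.

Suppose that $(Y,\beta)\in\hgot\oplus\tgot$ fixes $z$. Then $Y':=g^{-1}Y$
belongs to $\tgot$, the element $\gamma:=Y'+\beta$ fixes $m$, and $Y$ fixes
$y$. Moreover $(Y,\beta)$ acts through $Y'$ on $\qgot$ and $\wedge\qgot$,
and through $\gamma$ on $\T_mM$ and $E_m\otimes\wedge\overline\qgot$. So
\begin{multline}\label{eq:d}
d_\theta\big(z,(Y,\beta)\big)=\ell(m,\gamma)
-\sum_{\alpha>0}\alpha(\gamma)^+ +\sum_{\alpha>0}\alpha(Y')^+\\
+\langle y,Y\rangle+\tau_H(y,Y)-\langle\theta,\beta\rangle-|Y|_\hgot,
\end{multline}
where $\ell$ refers to $(M,E)$.

For a representation $\varrho$ of $\Gamma$, we denote by $M\otimes\varrho$
the manifold $M$ with the Clifford module $E\otimes\varrho$. It has the same
support and the same function $\ell$ as $M$.

\begin{prop}\label{prop:decomposition}
Let $v_0(z)=\big(\p(g\xi(m))+y,\,0\big)\in\hgot\oplus\tgot$. Then $v_0$ is
tame, the set $B_\theta(v_0)$ is compact, and
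$$
\Qcal_H(M\otimes\chi,\nu)=\sum_{\theta\in\Lambda/H}I_\theta(v_0),
$$
with finitely many non-zero terms.
\end{prop}

\textsc{Proof}. The map $z\mapsto(gT,gm,y)$ identifies $\Mt$, as an
$H$-manifold, with $F\times M\times\Ocal_{\nu^*}$. It also identifies the
bundles which underlie the Clifford modules. On the support of $\Mt$ we have
$v_0(z)=v_\nu(gm,y)$, so $v_0$ is tame. When $\beta=0$ the two sums in
(\ref{eq:d}) cancel. Hence $\widetilde B:=B_\theta(v_0)$ is the part of
$Z(v_0)$ lying over $B(v_\nu)$. It is compact, independent of $\theta$, and
$H\ltimes T$-invariant.

Choose an invariant open set $\Ucal\subset M\times\Ocal_{\nu^*}$ with
$\Ucal\cap Z(v_\nu)=B(v_\nu)$. By Lemma \ref{lem:factor}, the invariant part
of the index of $\sigma_{v_\nu}$ on $F\times\Ucal$ is
$\Qcal_H(M\otimes\chi,\nu)$. We perform three deformations.
\begin{itemize}
\item Add $t\,\what\clif(\Phi-\xi)$ to $f$, for $t\in[0,1]$. This can only
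shrink the support.
\item Move the product connection of $F\times M\to F$ linearly to the
connection defined by $\qgot$. This changes only the metric and $\clif$.
\item Move $v_\nu$ linearly to $v_0$. This changes nothing on the support.
\end{itemize}
The zeros stay in $F\times B(v_\nu)$ throughout, so
$\Qcal_H(M\otimes\chi,\nu)=[\Qcal_H(\widetilde B,v_0)]^H$.

The final symbol is $H\ltimes T$-equivariant, and it is transversally
elliptic for the normal subgroup $H\cap K_0$. By \textbf{[I2]}, the part of
its index which is fixed by $H\cap K_0$ is a finite dimensional virtual
representation of $H\ltimes T$. The group $H$ permutes its $T$-weight spaces
$R_\theta$. So its $H$-invariant part is
$\sum_{\theta\in\Lambda/H}[R_\theta]^{H_\theta}$, and
$[R_\theta]^{H_\theta}=I_\theta(v_0)$. $\Box$

\subsection{The points $\xi_\theta$}

We now determine the value of $\xi$ near which the weight $\theta$ is
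localized. Consider the convex function
$$
\varphi(\zeta)=\sum_{\alpha>0}(-\alpha(\zeta))^+
=\max_{w\in W}\,\langle w\rho-\rho,\zeta\rangle,\qquad\zeta\in\tgot.
$$
Let $\xi_\theta$ be the unique minimum point of
$h(\zeta)=\frac12\|\zeta-\theta\|^2+\varphi(\zeta)$. The map
$\theta\mapsto\xi_\theta$ is $\Gamma$-equivariant. Since $\varphi$ is
Lipschitz, $\theta-\xi_\theta$ is bounded. For $\zeta,\beta\in\tgot$, put
$$
e(\zeta,\beta):=\tau_K(\zeta,\beta)-\sum_{\alpha>0}\alpha(\beta)^+
=-\sum_{\alpha>0,\ \alpha(\zeta)<0}\alpha(\beta)
-\sum_{\alpha>0,\ \alpha(\zeta)=0}\alpha(\beta)^+.
$$
The second expression shows that $e(\zeta,\cdot)$ is superadditive and
positively homogeneous.

\begin{lem}\label{lem:xi}
\textup{(a)} If $u=\zeta-\xi_\theta$, then
$\langle\zeta-\theta,u\rangle+e(\zeta,u)\geq\|u\|^2$.

\textup{(b)} If $\theta+\rho=w(\mu+\rho)$ with $\mu$ dominant, then
$\xi_\theta=w\mu$.
\end{lem}

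\textsc{Proof}. (a) The one-sided derivative of $h$ at $\zeta$ in the
direction $-u$ is $h'=-\langle\zeta-\theta,u\rangle-e(\zeta,u)$. As
$h-\frac12\|\cdot\|^2$ is convex and $\xi_\theta$ minimizes $h$, we have
$$
h(\xi_\theta)\geq h(\zeta)+h'+\tfrac12\|u\|^2\quad\text{and}\quad
h(\zeta)\geq h(\xi_\theta)+\tfrac12\|u\|^2.
$$
Add these two inequalities.

(b) At $\zeta=w\mu$ the maximum which defines $\varphi$ is attained by $w$.
So $w\rho-\rho=\theta-w\mu$ is a subgradient of $\varphi$ at this point, and
$0$ is a subgradient of $h$. $\Box$

\subsection{A two-parameter deformation}

Fix $\theta\in\Lambda$, $s\in[0,1]$ and $\lambda\geq0$. At the point
$z=([g,m],y)$, with $\xi=\xi(m)$, we define $\gamma,\zeta\in\tgot$ and
$\eta\in\hgot$ by the linear system
\begin{equation}\label{eq:system}
\zeta=\xi-\lambda\gamma,\qquad\eta=\p(g\zeta)+y,\qquad
\gamma=(1-s)\,\pr(g^{-1}\eta)+s\,(\zeta-\xi_\theta).
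\end{equation}
The operator $\pr\circ g^{-1}\circ\p\circ g$ on $\tgot$ is symmetric and
non-negative. So the system has a unique solution, which is smooth in
$(z,s,\lambda)$. We get $G_\theta$-equivariant maps
$$
v_{s,\lambda}=\big((1-s)\,\eta,\ s\,(\zeta-\xi_\theta)\big):
\Mt\longrightarrow\hgot\oplus\tgot,
$$
with $v_{0,0}=v_0$. When $(Y,\beta)=v_{s,\lambda}(z)$ fixes $z$, the element
$\gamma$ of (\ref{eq:system}) is equal to $Y'+\beta$, in agreement with the
notation of (\ref{eq:d}).

\begin{prop}\label{prop:estimate}
The maps $v_{s,\lambda}$ are tame. On $Z(v_{s,\lambda})$ we have
\begin{equation}\label{eq:estimate}
d_\theta(z,v_{s,\lambda}(z))\ \geq\ q+\lambda\|\gamma\|^2-r(m)\|\gamma\|,
\end{equation}
where $q=(1-s)\|\eta\|^2+s\|\zeta-\xi_\theta\|^2$.
\end{prop}

\textsc{Proof}. Let $\agot\subset\hgot\oplus\tgot$ be abelian, let $\Sigma$
be a connected component of $\Mt^\agot$, and let $A=(Y,\beta)\in\agot$. On
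$\Sigma$ the element $g^{-1}Y$ lies in the finite set $\tgot\cap K_0Y$. So
$\gamma_A=g^{-1}Y+\beta$ is constant on $\Sigma$, and it fixes $m$. From
(\ref{eq:system}) we get
\begin{equation}\label{eq:pairing}
\langle\xi,\gamma_A\rangle+\langle y,Y\rangle
=\langle\eta,Y\rangle+\langle\zeta,\beta\rangle
+\lambda\langle\gamma,\gamma_A\rangle.
\end{equation}
The left hand side is constant on $\Sigma$, because $\Phi$ and $y$ are
abstract moment maps. Take two points of $\Sigma$ at which $v_{s,\lambda}$
belongs to $\agot$, and write $\Delta$ for the difference of the values at
these points. For $A=\Delta v_{s,\lambda}$ we have $\gamma_A=\Delta\gamma$,
and (\ref{eq:pairing}) gives
$$
(1-s)\|\Delta\eta\|^2+s\|\Delta\zeta\|^2+\lambda\|\Delta\gamma\|^2=0.
$$
Thus $\Delta v_{s,\lambda}=0$, and Lemma \ref{lem:tame} shows that
$v_{s,\lambda}$ is tame.

Now let $z\in Z(v_{s,\lambda})$ and $(Y,\beta)=v_{s,\lambda}(z)$. Then
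$\Phi(m)=\xi=\zeta+\lambda\gamma$. A root which is positive on $\zeta$ and
on $\gamma$ is positive on $\xi$, so
$\tau_K(\xi,\gamma)\geq\tau_K(\zeta,\gamma)$. With the superadditivity of
$e$, this gives
\begin{align*}
\tau_K(\xi,\gamma)-\sum_{\alpha>0}\alpha(\gamma)^+
+\sum_{\alpha>0}\alpha(Y')^+
&\geq e(\zeta,\gamma)-e(\zeta,Y')+\tau_K(\zeta,Y')\\
&\geq e(\zeta,\beta)+\tau_K(g\zeta,Y).
\end{align*}
We insert (\ref{eq:defect}), this inequality and (\ref{eq:pairing}) in
(\ref{eq:d}), and obtain
\begin{multline*}
d_\theta\ \geq\ \langle\eta,Y\rangle
+\big[\langle\zeta-\theta,\beta\rangle+e(\zeta,\beta)\big]\\
+\big[\tau_K(g\zeta,Y)+\tau_H(y,Y)-|Y|_\hgot\big]
+\lambda\|\gamma\|^2-r(m)\|\gamma\|.
\end{multline*}
The first term is $(1-s)\|\eta\|^2$. The first bracket is at least
$s\|\zeta-\xi_\theta\|^2$ by Lemma \ref{lem:xi}(a). The second one is
non-negative by Lemma \ref{lem:ham}(b). $\Box$

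\section{Functorial properties: proof of Theorem \ref{theo:general}}

For $\zeta\in\kgot$, let $\delta(\zeta)$ be the distance between
$\p(K\zeta)$ and $\Ocal_\nu$. This function is $K$-invariant and
$1$-Lipschitz. With the notation of (\ref{eq:system}) we have
$\delta(\zeta)\leq\|\eta\|$. The set
$$
\Kcal=\{m\in S\mid\delta(\Phi(m))\leq r(m)\}=K\cdot S_\nu
$$
is compact.

If $N^\pi_\nu\neq0$, then $\delta$ vanishes on $\Ocal_\pi$ by Lemma
\ref{lem:support}. So $S_\pi$ is a closed subset of $\Kcal$. Since $\Phi$
and $r$ are bounded on $\Kcal$, only finitely many of these sets are
non-empty. It remains to prove (\ref{eq:general}). We compute the terms of
Proposition \ref{prop:decomposition} according to the value of
$\delta(\xi_\theta)$.

\begin{lem}\label{lem:outside}
If $\delta(\xi_\theta)>0$, then $I_\theta(v_0)=0$.
\end{lem}

\textsc{Proof}. Let $M_1$ be a relatively compact invariant open
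neighborhood of $\Kcal$. On $S\cap\partial M_1$ the function
$\delta\circ\Phi-r$ is larger than some $\varepsilon>0$. So the set
$$
\Kcal'=\{m\in S\cap M_1\mid\delta(\Phi(m))\leq r(m)+\varepsilon\}
$$
is compact. We replace $M$ by $M_1$, which does not change $I_\theta(v_0)$.
Let $R$ be an upper bound for $r$ on $M_1$, and choose $\lambda_0>0$ with
$R/\sqrt{\lambda_0}<\min(\varepsilon,\delta(\xi_\theta))$.

First take $s=0$ and $\lambda\in[0,\lambda_0]$. On $Z(v_{0,\lambda})$ we
have $\gamma=g^{-1}\eta$. On $B_\theta(v_{0,\lambda})$, inequality
(\ref{eq:estimate}) then gives $(1+\lambda)\|\gamma\|\leq r(m)$. Hence
$\delta(\xi)\leq\|\eta\|+\lambda\|\gamma\|\leq r(m)$, and $m\in\Kcal$.

Next take $\lambda=\lambda_0$ and $s\in[0,\frac12]$. On
$B_\theta(v_{s,\lambda_0})$, inequality (\ref{eq:estimate}) gives
$\lambda_0\|\gamma\|\leq r(m)$ and $q\leq R^2/(4\lambda_0)$. Thus
$\|\eta\|\leq\sqrt{2q}\leq\varepsilon$. It follows that
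$\delta(\xi)\leq r(m)+\varepsilon$, and $m\in\Kcal'$.

By Proposition \ref{prop:homotopy},
$I_\theta(v_0)=I_\theta(v_{1/2,\lambda_0})$. At a point of
$B_\theta(v_{1/2,\lambda_0})$ we would have
$$
\delta(\xi_\theta)\leq\|\eta\|+\|\zeta-\xi_\theta\|\leq2\sqrt q
\leq R/\sqrt{\lambda_0}<\delta(\xi_\theta).
$$
So this set is empty. $\Box$

\begin{lem}\label{lem:inside}
If $\delta(\xi_\theta)=0$, then $B_\theta(v_{1,0})$ is compact and
$I_\theta(v_0)=I_\theta(v_{1,0})$. The set $B_\theta(v_{1,0})$ is empty for
all but finitely many of these weights $\theta$.
\end{lem}

\textsc{Proof}. Take $\lambda=0$ and $s\in[0,1]$. Then $\zeta=\xi$, and
$\|\gamma\|^2\leq q$ by convexity. On $B_\theta(v_{s,0})$, inequality
(\ref{eq:estimate}) gives $q\leq r(m)^2$. So one of the numbers $\|\eta\|$
and $\|\xi-\xi_\theta\|$ is at most $r(m)$. Both are upper bounds for
$\delta(\xi)$. Hence $m\in\Kcal$, and Proposition \ref{prop:homotopy}
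applies. For $s=1$ we get $\|\xi-\xi_\theta\|\leq r(m)$ with $m\in\Kcal$.
This bounds $\xi_\theta$, and therefore $\theta$. $\Box$

\medskip

We have $v_{1,0}=(0,u_\theta)$ with $u_\theta=\xi-\xi_\theta$, and this map
no longer involves $H$. Let $Z_\theta$ be the set $B(u_\theta)$ for the
Dirac $T$-manifold $M^\sharp$ twisted by $\C_{-\theta}$. It is
$C_\theta$-invariant, and (\ref{eq:d}) shows that
$$
B_\theta(v_{1,0})=(K_0\times_TZ_\theta)\times\Ocal_{\nu^*}.
$$
Whenever $Z_\theta$ is compact, we define three virtual representations:
\begin{itemize}
\item $A_\theta\in R(C_\theta)$ is the part of $T$-weight $\theta$ of the
index $\Qcal_{C_\theta}(Z_\theta,u_\theta)$, computed on $M^\sharp$;
\item $D_\theta\in R(K_\theta)$ is the index of the Dolbeault operator of
$F=K_\theta/C_\theta$ with coefficients in
$K_\theta\times_{C_\theta}A_\theta$;
\item $\Theta_\theta=\mathrm{Ind}_{K_\theta}^K(D_\theta)\in R(K)$.
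\end{itemize}
They do not depend on $H$ or $\nu$. The construction is equivariant under
$C$, so $\Theta_\theta$ depends only on the orbit $\Gamma\theta$.

By Bott's theorem \cite{Bott}, the cohomology of the line bundle
$K_0\times_T\C_\theta$ vanishes unless $\theta+\rho=w(\mu+\rho)$ with $\mu$
dominant. In that case it is the irreducible $K_0$-module of highest weight
$\mu$. With Lemma \ref{lem:xi}(b), we get
\begin{equation}\label{eq:bott}
[\Theta_\theta:\pi]\neq0\quad\Longrightarrow\quad\xi_\theta\in\Ocal_\pi.
\end{equation}

\begin{lem}\label{lem:sum}
We have
\begin{equation}\label{eq:sum}
\Qcal_H(M\otimes\chi,\nu)=
\sum_{\theta\in\Lambda/\Gamma,\ \delta(\xi_\theta)=0}
[\Theta_\theta|_H:\nu],
\end{equation}
and only finitely many of the $\Theta_\theta$ in this sum are non-zero.
\end{lem}

\textsc{Proof}. Let $\delta(\xi_\theta)=0$, and let $\Ucal\subset M$ be a
$C_\theta$-invariant open set with $\Ucal\cap Z(u_\theta)=Z_\theta$. The
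symbol $\sigma_{v_{1,0}}$ is the product of the elliptic symbol of
$\Ocal_{\nu^*}$ with a symbol $\sigma$ on $K_0\times_T\Ucal$. The latter is
$K_\theta\ltimes T$-equivariant and $T$-transversally elliptic.

To compute the index of $\sigma$, consider on $K_0\times\Ucal$ the exterior
product of $\sigma_{u_\theta}$ with the pull-back to $K_0$ of the Dolbeault
symbol of $F$. By \textbf{[I4]}, its index is the product of the two
indices. We restrict it to the open subgroup formed by the triples
$(k,a,b)\in K_\theta\times C_\theta\times C_\theta$ whose entries have the
same image in $\Gamma$. These act by $(g,m)\mapsto(kga^{-1},bm)$. The normal
subgroup $\{(1,t,t)\mid t\in T\}$ acts freely. The quotient group is
$K_\theta\ltimes T$, and the induced symbol is $\sigma$. By \textbf{[I3]},
the part of $T$-weight $\theta$ of the index of $\sigma$ is $D_\theta$.

It follows that $I_\theta(v_{1,0})=[D_\theta\otimes\nu^*]^{H_\theta}$. By
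Mackey's formula, the sum of these numbers over the $H$-orbits contained in
$\Gamma\theta$ is $[\Theta_\theta\otimes\nu^*]^H$. We conclude with
Proposition \ref{prop:decomposition} and Lemmas \ref{lem:outside} and
\ref{lem:inside}. $\Box$

\medskip

\textsc{End of the proof of Theorem \ref{theo:general}}. Suppose that
$N^\pi_\nu\neq0$. Since $S_\pi$ is compact, Lemma \ref{lem:sum} also applies
with $(K,\pi)$ in place of $(H,\nu)$. It gives
$$
\Qcal_K(M\otimes\chi,\pi)
=\sum_{\theta\in\Lambda/\Gamma,\ \xi_\theta\in\Ocal_\pi}[\Theta_\theta:\pi]
=\sum_{\theta\in\Lambda/\Gamma,\ \delta(\xi_\theta)=0}[\Theta_\theta:\pi].
$$
The second equality follows from (\ref{eq:bott}) and from the vanishing of
$\delta$ on $\Ocal_\pi$. Multiply by $N^\pi_\nu$, sum over $\pi$, and
compare with (\ref{eq:sum}). This proves (\ref{eq:general}) for
$M\otimes\chi$.

For a representation $\varrho$ of $\Gamma$, let $\epsilon(\varrho)$ be the
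difference of the two sides of (\ref{eq:general}) for $M\otimes\varrho$.
This defines an additive map $\epsilon:R(\Gamma)\to\Z$. What precedes,
applied to $M\otimes\varrho$, shows that $\epsilon$ vanishes on
$\chi\cdot R(\Gamma)$. The character of $\chi$ has no zero, so
multiplication by $\chi$ is injective, and its image has finite index in
$R(\Gamma)$. Hence $\epsilon=0$. $\Box$

\medskip

Theorem \ref{theo:main} is the case $f=0$, $r=0$. Under the hypothesis of
Corollary \ref{coro:proper}, all the sets $S_\nu$ and $S_\pi$ are compact,
so this corollary follows at once. For Corollary \ref{coro:product}, apply
Theorem \ref{theo:main} to the diagonal subgroup of $K\times K$. The reduced
spaces of $M\times M'$ for $K\times K$ are the products
$M_{\pi_1}\times M'_{\pi_2}$. If such a product is compact and non-empty,
both factors are compact, and its quantization is
$\Qcal(M_{\pi_1})\Qcal(M'_{\pi_2})$ by \textbf{[I4]}.

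\section{The case of a linear action}

Let $V$ be a Hermitian space, pre-quantized by the trivial line bundle, and
let $K\subset\U(V)$ be a closed subgroup. When $K$ is connected and has no
non-constant invariant polynomial, it is shown in \cite[\S5]{P-I} that
$\Qcal(V_\pi)$ is the multiplicity of $\pi$ in $\Sym(V^*)$. If there are
non-constant invariants, the moment map $\Phi_K$ is not proper and
$\Sym(V^*)$ is not admissible. Our results still give a formula in this
case.

Choose homogeneous $K$-invariant polynomials $P_1,\dots,P_k$, of positive
degrees $n_1,\dots,n_k$, whose common zero set is the null cone
$S=\{x\in V\mid0\in\overline{K_\C\cdot x}\}$. Homogeneous generators of the
algebra of invariants have this property. Let $V_P$ be the Dirac
$K$-manifold obtained from $V$ by twisting with the Koszul complex of
$P=(P_1,\dots,P_k)$. Thus the Clifford module is tensored with
$\wedge(\C^k)^*$, and $f=\iota_P-\iota_P^*$. Its support is $S$, and $r=0$
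is a defect.

The points of $\Phi_K^{-1}(0)$ have closed $K_\C$-orbits \cite{KN}, so
$S\cap\Phi_K^{-1}(0)=\{0\}$. As $\Phi_K$ is quadratic, it is proper on $S$.
The integer $\Qcal_K(V_P,\pi)$ is therefore defined. It is the Riemann-Roch
number of the possibly non-compact space $V_\pi$, with coefficients in the
Koszul complex.

\begin{prop}
For every $\pi\in\what K$, the series
$$
\prod_{i=1}^k(1-t^{n_i})\ \sum_{j\geq0}\,[\Sym^j(V^*):\pi]\ t^j
$$
is a polynomial whose value at $t=1$ is $\Qcal_K(V_P,\pi)$.
\end{prop}

\textsc{Proof}. Let $\U(1)$ act on $V$ by scalars, and let $t$ be its
character of weight $-1$. By \cite[\S5.1]{P-I}, the reduced spaces of $V$
for $\U(V)$ are non-empty only at the representations $\Sym^j(V^*)$, and
$\qfor_{\U(V)}(V)=\Sym(V^*)$. For $\U(V)\times\U(1)$ they are non-empty only
at the representations $\Sym^j(V^*)\,t^j$. By restriction to $\U(V)$, each
of these has coefficient $1$ in the formal quantization. By restriction to
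$G=K\times\U(1)$, we get $\qfor_G(V)=\sum_j\Sym^j(V^*)\,t^j$.

We let $\U(1)$ act on $\C^k$ with the weights $n_i$. Then $V_P$ is a Dirac
$G$-manifold with a constant defect. The moment map of $G$ is proper on all
of $V$, so in Proposition \ref{prop:proper} we may deform $f$ to $0$. This
gives
$$
\qfor_G(V_P)=\prod_{i=1}^k(1-t^{n_i})\ \qfor_G(V).
$$
Since $\Phi_K$ is proper on $S$, Corollary \ref{coro:proper} applies to the
subgroup $K\subset G$, and the proposition follows. $\Box$

\end{document}
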